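# Left E-completions as partial translations: a short proof of Stokes's characterisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokes proved that a left restriction monoid is a left $E$-completion if and only if it has enough large idempotents. His proof passes through the theory of inductive constellations. We give a short proof from the axioms by reading each element of the completion as a partial map of the base semigroup. Stokes's inductivity conditions then say exactly that these maps are closed under composition, and his reconstruction theorem becomes an instance of the regular representation. One argument covers monoids with and without zero. We also reprove his criterion for the completion to be an inductive constellation, for arbitrary $E$-demigroups.

## 1. The theorem

Maps act on the right. If $e$ is an idempotent of a semigroup $S$, then $Se=\{x\in S: xe=x\}$. Idempotents $e,f$ are $\mathcal L$-related if $Se=Sf$, that is, if $ef=e$ and $fe=f$.

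### Left restriction semigroups

A *left restriction semigroup* is a semigroup with a unary operation $D$ satisfying

$$D(x)x=x,\qquad D(x)D(y)=D(y)D(x),$$
$$D(D(x)y)=D(x)D(y),\qquad xD(y)=D(xy)x.$$

These laws hold for partial maps of a set under composition, where $D(\alpha)$ is the identity map on $\operatorname{dom}\alpha$.

The elements $D(x)$ are the *projections*. They form a semilattice fixed pointwise by $D$, and

$$D(xy)=D(xD(y))\le D(x). \tag{1}$$

These standard facts are quickly checked. For $p=D(x)$ we have $pp=D(px)=p$, then $D(p)=D(pp)=pD(p)=D(p)p=p$, and $pD(xy)=D(pxy)=D(xy)$. Finally $D(xD(y))=D(D(xy)x)=D(xy)p=D(xy)$.

In a left restriction monoid $M$ we have $D(1)=1$. By (1), the *total* elements $M_1=\{x: D(x)=1\}$ form a submonoid. A *zero* of $M$ means a semigroup zero that is a projection. We say that $M$ has *enough large idempotents* if every non-zero projection is $\mathcal L$-related to a total idempotent.

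### Completions

An *$E$-demigroup* is a semigroup $S$ with a set $E$ of idempotents and a map $d:S\to E$ such that

$$d(x)x=x,\qquad d(xy)=d(xd(y)),\qquad e\,d(e)=e\quad(e\in E).$$

Its *completion* is the set

$$C=\{(e,s)\in E\times S: es=s,\ d(s)=d(e)\},\qquad\text{with } D(e,s)=(e,e).$$

It contains every pair $(d(t),t)$, because $d(t)=d(d(t)t)=d(d(t)d(t))=d(d(t))$.

The set $E$ is *right pre-reduced* if each $e\in E$ is determined by $Se$. The $E$-demigroup $S$ is *inductive* if $E$ is right pre-reduced and, for all $t\in S$ and $e,f\in E$, there are elements $t\cdot f$ and $e\wedge f$ of $E$ with

$$\{x\in Sd(t): xt\in Sf\}=S(t\cdot f), \tag{I1}$$
$$Se\cap Sf=S(e\wedge f). \tag{I2}$$

These are the conditions of [1, Definition 3.6], written in terms of left ideals. There (I2) says that $E$ is a meet-semilattice for the order $ef=e$, and that $xe=xf=x$ implies $x(e\wedge f)=x$. This is the same condition, because $ef=e$ means $Se\subseteq Sf$.

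Two cases matter most.

- **Monoid case:** $S$ is a monoid and $d(x)=1$ for all $x$.
- **Zero case:** $S$ is a monoid with zero, $d(0)=0$, and $d(x)=1$ for $x\ne0$. Here the second demigroup law says that $S$ has no zero divisors. The set $C$ consists of the pairs with $es=s$ in which $s=0$ implies $e=0$.

### Statement

The following results are due to Stokes [1]. Theorem B is the characterisation, and Theorem A supplies the objects it characterises.

**Theorem A** ([1, Corollary 3.8]). *If $S$ is an inductive $E$-demigroup, then $C$ is a left restriction semigroup under $D$ and the product*

$$(e,s)(f,t)=(h,hst),\qquad h=e\wedge(s\cdot f). \tag{2}$$

This semigroup is written $\mathrm{Rest}(E,S)$ in the monoid case and $\mathrm{Rest}_0(E,S)$ in the zero case.

**Theorem B** ([1, Proposition 4.3, Theorems 4.4 and 4.5]). *A left restriction monoid $M$ is isomorphic to some $\mathrm{Rest}(E,S)$ or $\mathrm{Rest}_0(E,S)$ if and only if it has enough large idempotents.*

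*More precisely, suppose it has. For each non-zero projection $p$, choose any total idempotent $p'$ that is $\mathcal L$-related to $p$. Put $0'=0$ if $M$ has a zero. Let $E$ be the set of all the $p'$.*

1. *If $M$ has no zero, then $S=M_1$ is inductive and $M\cong\mathrm{Rest}(E,S)$.*
2. *If $M$ has a zero, then $S=M_1\cup\{0\}$ is inductive and $M\cong\mathrm{Rest}_0(E,S)$.*

*In both cases $t\cdot p'=D(tp)'$, and $(p',s)\mapsto ps$ is an isomorphism onto $M$.*

Remark 3 reconciles this with the convention for $0\cdot p'$ used in [1].

**Theorem C** ([1, Propositions 3.5 and 3.7, Corollary 3.8]). *The completion of an $E$-demigroup $S$ is an inductive constellation if and only if $S$ is inductive. Its pseudoproduct is then (2).*

The terms in Theorem C are recalled in Section 5. Our proofs of Theorems A and B do not use them.

## 2. Previous work, and what is new

The only earlier proof I know is Stokes's. He shows that $C$ is a constellation and proves Theorem C using a criterion for inductivity from [2]. Theorem A then comes from the theorem of Gould and Hollings [3] that the pseudoproduct makes an inductive constellation into a left restriction semigroup. For Theorem B he verifies (I1) and (I2) and checks the isomorphism against formula (2). He then adapts these checks to monoids with zero.

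Three more general theories are closely related.

- Cockett and Lack [5, Theorem 3.4] identify split restriction categories with categories of partial maps.
- Carson, Dolinka, East, Gould and Zenab [6] describe semigroups arising from action pairs as quotients of semidirect products.
- Lawson [7, Section 2], building on work of Garner, shows that factorizable left restriction monoids are equivalent to weak matched pairs, which are defined by eight axioms.

A proof of Theorem B along any of these lines would need the general structure theorem, followed by a translation of its data into $(S,E)$ and (I1), (I2).

**What is new is the proof.** Both $C$ and $M$ are represented by partial maps of $S$, and they turn out to be the same set of maps. This removes most of the verifications, and no outside result is used.

| Task | In [1] | Here |
|---|---|---|
| Associativity and the restriction laws for (2) | Theorem C and results of [2], [3] | Automatic, since (2) is composition of maps |
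| (I1) and (I2) in Theorem B | Verified one by one | Automatic, since the image of a homomorphism is closed under products |
| Multiplicativity of the isomorphism | Computed from (2) | The inequalities $D(xmn)\le D(xm)\le D(x)$ |
| Monoids with zero | A second proof, with case distinctions | The same proof |

The argument also gives a slightly more general reconstruction statement, Proposition 2, which needs no identity element.

The ingredients are classical. Lemma 1(a) is the Yoneda lemma for the act $Se$. The representation in Section 4 is the Vagner–Preston-type representation of a left restriction semigroup (see Trokhimenko [8]), cut down to an invariant subset. The model for the argument is Rees's inverse hull [9], together with Clifford's reconstruction of a bisimple inverse monoid from its right units [10]. Related representations by partial maps appear in [4] and [5]. The coordinates $(p',s)\leftrightarrow ps$ and the test elements $(d(x),x)$ are Stokes's. He also reads a pair informally as a restricted transformation in [1, Example 7.5].

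## 3. Pairs are partial maps: proof of Theorem A

Let $S$ be an $E$-demigroup with $E$ right pre-reduced. Call a partial map $\alpha$ of $S$ a *translation* if, for all $x\in\operatorname{dom}\alpha$ and $u\in S$,

$$ux\in\operatorname{dom}\alpha,\qquad (ux)\alpha=u(x\alpha),\qquad d(x\alpha)=d(x).$$

A composite of translations is clearly a translation. We read a pair $(e,s)\in C$ as the partial map

$$Se\to S,\qquad x\mapsto xs.$$

The map determines the pair, since its domain determines $e$, and $s$ is the image of $e$. So we identify the two. Then $D(e,s)=(e,e)$ is the identity map on the domain of $(e,s)$.

**Lemma 1.**

(a) *$C$ is the set of all translations whose domain is $Se$ for some $e\in E$.*

(b) *The following are equivalent:*

- (i) *$C$ is closed under composition;*
- (ii) *$\alpha\pi\in C$ for all $\alpha\in C$ and $\pi\in D(C)$;*
- (iii) *$S$ is inductive.*

*When these hold, composition is given by (2).*

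*Proof.* (a) Each $(e,s)\in C$ is a translation, because for $x\in Se$,

$$d(xs)=d(xd(s))=d(xd(e))=d(xe)=d(x).$$

Conversely, let $\alpha$ be a translation with domain $Se$, and put $s=e\alpha$. Then $x\alpha=(xe)\alpha=xs$ for all $x\in Se$. In particular $es=s$. Also $d(s)=d(e)$, so $\alpha=(e,s)\in C$.

(b) The composite of $(e,s)$ and $(f,t)$ is the translation $x\mapsto xst$ with domain

$$K=\{x\in Se: xs\in Sf\}.$$

By (a), it lies in $C$ exactly when $K=Sh$ for some $h\in E$, and it is then $(h,hst)$.

For the composites $(d(t),t)(f,f)$ and $(e,e)(f,f)$, this condition is (I1) and (I2) respectively. Hence (i) ⇒ (ii) ⇒ (iii).

If (iii) holds, then $Se\subseteq Sd(e)=Sd(s)$ gives

$$K=Se\cap S(s\cdot f)=S\bigl(e\wedge(s\cdot f)\bigr).$$

This proves (i) and (2). ∎

**Proof of Theorem A.** By Lemma 1, $C$ is a set of partial maps closed under composition and $D$, and (2) is composition. ∎

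## 4. The regular representation: proof of Theorem B

**Proposition 2.** *Let $M$ be a left restriction semigroup, and let $U$ be a set of projections such that $S=\{x\in M: D(x)\in U\}$ is a subsemigroup. Suppose that for every projection $p$ we are given an idempotent $p'\in S$ that is $\mathcal L$-related to $p$, with $p'=p$ when $p\in U$. Let $E$ be the set of all the $p'$, and let $d=D|_S$.*

*Then $S$ is an inductive $E$-demigroup with $t\cdot p'=D(tp)'$, and $(p',s)\mapsto ps$ is an isomorphism $C\to M$.*

*Proof.* We have $d(S)\subseteq U\subseteq E$. The first two demigroup laws hold throughout $M$, and $eD(e)=D(ee)e=e$ for every idempotent $e$. So $S$ is an $E$-demigroup. If $p'\mathrel{\mathcal L}q'$, then $p\mathrel{\mathcal L}q$, and so $p=pq=qp=q$. Thus $E$ is right pre-reduced, and $p'$ determines $p$.

For $m\in M$, define a partial map of $S$ by

$$\rho_m:\ x\mapsto xm,\qquad\text{defined when } D(xm)=D(x).$$

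In the chain $D(xmn)\le D(xm)\le D(x)$, the outer terms are equal exactly when all three are. Hence

$$\rho_{mn}=\rho_m\rho_n. \tag{3}$$

Let $p=D(m)$. The identities $xp=D(xm)x$ and $D(xm)=D(xp)$, together with $p\mathrel{\mathcal L}p'$, give

$$D(xm)=D(x)\iff xp=x\iff xp'=x.$$

So $\rho_m$ is a translation with domain $Sp'$. By Lemma 1(a),

$$\rho_m=(p',p'm)\in C. \tag{4}$$

In particular $\rho_{D(m)}=(p',p')=D(\rho_m)$.

The map $\rho:M\to C$ has inverse $(p',s)\mapsto ps$. In one direction, $pp'm=pm=m$. In the other, if $(p',s)\in C$, then

$$D(ps)=pD(s)=pD(p')=D(pp')=p,$$

so $\rho_{ps}=(p',p'ps)=(p',s)$ by (4).

Thus $C=\{\rho_m:m\in M\}$, and this set is closed under composition by (3). By Lemma 1(b), $S$ is inductive and $\rho$ is an isomorphism.

Finally, for $t\in S$ we have $\rho_t=(d(t),t)$ by (4). So $S(t\cdot p')$ is the domain of $\rho_t\rho_p=\rho_{tp}$, which is $S\,D(tp)'$. ∎

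**Proof of Theorem B.** Suppose $M$ has enough large idempotents. Note that $1'\mathrel{\mathcal L}1$ forces $1'=1$. Apply Proposition 2 with $U=\{1\}$ if $M$ has no zero, and with $U=\{0,1\}$ otherwise. Since $D(x)=0$ forces $x=D(x)x=0$, the set $S$ is the submonoid $M_1$ or $M_1\cup\{0\}$ respectively. The map $d$ is that of the monoid case or the zero case respectively. This gives assertions 1 and 2 and both formulas.

Conversely, let $C$ be $\mathrm{Rest}(E,S)$ or $\mathrm{Rest}_0(E,S)$. Its identity is $(1,1)$. If $e\in E$ and $d(e)=1$, then $(1,e)\in C$ is a retraction of $S$ onto $Se$. It is therefore a total idempotent, and it is $\mathcal L$-related to the identity map $(e,e)$ of $Se$.

The only other projection is $(0,0)$, in the zero case. Every map in $C$ fixes $0$ and, since it preserves $d$, sends nothing else to $0$. So $(0,0)$, the identity map of $\{0\}$, is the zero of $C$. Hence $C$ has enough large idempotents. ∎

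**Remark 3 (the value of $0\cdot f$).** In the zero case, (I1) always holds at $t=0$, with $0\cdot f=0$. Suppose the same $S$ is given the constant map $d=1$ instead. Then (I2), and (I1) for $t\ne0$, are unchanged. At $t=0$, (I1) again always holds, now with $0\cdot f=1$. This is the value recorded in [1, Theorem 4.5].

So the two notions of inductivity agree. Either value may be used in (2) for $\mathrm{Rest}_0(E,S)$, because there $s=0$ forces $e=0$, and hence $h=0$.

**Remark 4 (precisely enough large idempotents).** The supplement [1, Proposition 4.6] is visible in the same picture. In both cases, the total idempotents of $C$ are the retractions $(1,g)$, where $g^2=g$ and $d(g)=1$. Two idempotent partial maps are $\mathcal L$-related exactly when they have the same image. So $(1,g)\mathrel{\mathcal L}(e,e)$ if and only if $Sg=Se$.

Hence every total idempotent of $C$ is $\mathcal L$-related to a projection if and only if every idempotent of $S$ is $\mathcal L$-related to a member of $E$.

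## 5. Constellations: proof of Theorem C

The constellation structure on $C$ consists of $D$ and the partial product

$$(e,s)\circ(f,t)=(e,st),\qquad\text{defined when } sf=s.$$

Write $\alpha\le\beta$ if $D(\alpha)\circ\beta$ exists and equals $\alpha$. As in [1, Section 2.3], the constellation is *inductive* if it is *normal*, meaning that $\le$ is antisymmetric on $D(C)$, and the following hold for all $\alpha,\beta\in C$ and $\pi\in D(C)$.

- **(O4)** There is a largest $\gamma\in C$ such that $\gamma\le\alpha$ and $\gamma\circ\pi$ exists. It is denoted $\alpha|\pi$.
- **(O5)** If $\alpha\circ\beta$ exists, then $D\bigl((\alpha\circ\beta)|\pi\bigr)=D\bigl(\alpha|D(\beta|\pi)\bigr)$.

The *pseudoproduct* of $\alpha$ and $\beta$ is then $(\alpha|D(\beta))\circ\beta$.

**Proof of Theorem C.** We have $(e,e)\le(f,f)$ exactly when $ef=e$. So $C$ is normal exactly when $E$ is right pre-reduced. We may therefore assume this, and regard $C$ as a set of partial maps.

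The image of $(e,s)$ is $Ss$, which contains $s$. So $\alpha\circ\beta$ exists exactly when $\operatorname{im}\alpha\subseteq\operatorname{dom}\beta$. It is then the composite $\alpha\beta$, which lies in $C$ by Lemma 1(a). Thus $C$ is an ordinary constellation of partial maps, and $\le$ is inclusion. Condition (O4) now reads:

> $\alpha|\pi$ is the largest member of $C$ contained in the partial map $\alpha\pi$.

Suppose $S$ is inductive. Then $\alpha\pi\in C$ by Lemma 1(b), so (O4) holds with $\alpha|\pi=\alpha\pi$. Condition (O5) becomes $D(\alpha\beta\pi)=D(\alpha D(\beta\pi))$, an instance of (1). The pseudoproduct is $\alpha D(\beta)\beta=\alpha\beta$, which is (2).

Conversely, suppose (O4) and (O5) hold. Let $\alpha=(e,s)$ and $\pi=(f,f)$, and take $x\in\operatorname{dom}(\alpha\pi)$, so that $xe=x$ and $xsf=xs$. Put $\xi=(d(x),x)$. Then $(\xi\circ\alpha)\circ\pi$ exists, so $(\xi\circ\alpha)|\pi=\xi\circ\alpha$. Now (O5) gives

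$$D(\xi)=D\bigl(\xi|D(\alpha|\pi)\bigr).$$

The restriction $\xi|D(\alpha|\pi)$ is therefore all of $\xi$, and so

$$x\in\operatorname{im}\xi\subseteq\operatorname{dom}(\alpha|\pi).$$

Hence $\alpha\pi=\alpha|\pi\in C$. By Lemma 1(b), $S$ is inductive. ∎

## References

[1] T. Stokes, *Left restriction monoids from left E-completions*, J. Algebra 608 (2022); arXiv:2103.06441. Result numbers refer to the arXiv version.

[2] T. Stokes, *How to generalise demonic composition*, Semigroup Forum, doi:10.1007/s00233-020-10117-2.

[3] V. Gould and C. Hollings, *Restriction semigroups and inductive constellations*, Comm. Algebra 38 (2010), 261–287.

[4] V. Gould and T. Stokes, *Constellations and their relationship with categories*, Algebra Universalis 77 (2017); arXiv:1510.05809.

[5] J. R. B. Cockett and S. Lack, *Restriction categories I: categories of partial maps*, Theoret. Comput. Sci. 270 (2002), 223–259.

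[6] S. Carson, I. Dolinka, J. East, V. Gould and R. Zenab, *Product decompositions of semigroups induced by action pairs*, Dissertationes Math. 587 (2023), 1–180; arXiv:2204.13833.

[7] M. V. Lawson, *Finitary Cartesian closed varieties and semigroup actions*, arXiv:2602.19904 (2026).

[8] V. S. Trokhimenko, *Menger's function systems* (Russian), Izv. Vyssh. Uchebn. Zaved. Mat. (1973), no. 11, 71–78.

[9] D. Rees, *On the group of a set of partial transformations*, J. London Math. Soc. 22 (1947), 281–284.

[10] A. H. Clifford, *A class of d-simple semigroups*, Amer. J. Math. 75 (1953), 547–556.
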